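# Discovering Bands with Hinges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tatti (2014) showed that an optimal monotonic segmentation of a matrix into $K$ bands can be assembled from special corners called borders. This result is the reason why bands in an ordered graph can be found in polynomial time. The original proof is an iterated exchange argument that rests on eight lemmas, a corollary and an auxiliary proposition. We give a direct proof with one short lemma. The $K$ parameters of a segmentation define $K$ lines, whose upper envelope has at most $K-1$ breakpoints. Each breakpoint selects a border, and these borders form the required segmentation. The proof covers every log-linear model and every $K$, including the cases where optimal parameters do not exist.

## 1 Introduction

Consider the matrix $D$ below. We would like to cut it into $K$ homogeneous bands along staircase lines, so that the band averages decrease as we move away from the top-left entry.

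$$
D=\begin{pmatrix}8&4&6\\8&3&1\\1&0&2\end{pmatrix},\qquad
f=\begin{pmatrix}8&5&5\\8&3&1\\1&1&1\end{pmatrix}.
$$

There are 20 staircases, counting the two trivial ones, and in general their number is exponential. However, only five are ever needed here, whichever $K$ and log-linear score we use. They bound the upper level sets of $f$, the isotonic regression of $D$, and these sets are called *borders*.

That borders always suffice is the main theorem of Tatti (2014, Proposition 1). It is proved there by local repair. One finds a non-border that can be moved without crossing its neighbors, moves it in one of two directions, restores monotonicity, and shows that the process terminates.

In this paper we construct the new segmentation in one step. We bound the score from below by a convex piecewise linear function with at most $K-1$ hinges. A single hinge asks only for a corner maximizing an additive function. The answers are borders and they are nested, so one segmentation serves all hinges at once.

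Section 2 fixes the notation and the problem. Section 3 contains the theorem and its entire proof. In Section 4 we recover the polynomial-time algorithm. Earlier work is discussed in Section 5, and Section 6 concludes.

## 2 Preliminaries and Problem Statement

Our definitions follow Tatti (2014). Let $D$ be a real $M\times N$ matrix and let $A$ be its set of entries. A set $U\subseteq A$ is a *corner* if, together with any $(x,y)$, it contains every entry $(x',y')$ with $x'\le x$ and $y'\le y$. Unions and intersections of corners are corners.

A *$K$-segmentation* $\mathcal U$ is a chain of corners
$$\emptyset=U_0\subseteq U_1\subseteq\cdots\subseteq U_K=A .$$
Its *segments* are the sets $C_i=U_i\setminus U_{i-1}$, which may be empty. We write $a(C)$ for the average of $D$ over a non-empty set $C$. A segmentation is *monotonic* if the averages of its non-empty segments are non-increasing.

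A log-linear model is given by a real function $Z$ on a non-empty set of real parameters. We need no assumptions on $Z$. The scores are

$$
s(C\mid r)=|C|\bigl(Z(r)+r\,a(C)\bigr),\qquad s(C)=\sup_r s(C\mid r),\qquad s(\mathcal U)=\sum_{i=1}^K s(C_i),
$$

with $s(\emptyset\mid r)=0$. The supremum need not be attained or finite.

**Problem 1 (2D-segmentation).** Among the monotonic $K$-segmentations of $D$, find one with the highest score.

To discover bands in a graph, one starts the chain from a given corner $B$ instead of $\emptyset$. This needs no separate treatment. In Section 3 we use only that the corners are subsets of a finite set $A$, include $\emptyset$ and $A$, and are closed under union and intersection. The sets $U\setminus B$, for corners $U\supseteq B$, form such a family on $A\setminus B$.

## 3 Borders

A corner $U$ is a *border* if
$$a(U\setminus X)>a(Y\setminus U)\quad\text{for all corners } X\subsetneq U\subsetneq Y .$$
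In particular, $\emptyset$ and $A$ are borders. A segmentation made of borders is automatically monotonic: apply the definition to the corner separating two successive non-empty segments.

We can now state the main result.

**Proposition 1 (Tatti, 2014).** *For every monotonic $K$-segmentation $\mathcal U$ there is a $K$-segmentation $\mathcal V$, consisting of borders, with $s(\mathcal V)\ge s(\mathcal U)$.*

**Remark.** The printed statement omits the word "monotonic", although its proof assumes it. In addition, Section 2.2 of that paper writes monotonicity with averages of corners, whereas its band discovery problems and its appendix use averages of segments, as we do. The hypothesis can neither be dropped nor be read with corner averages. To see this, take $D=(3,0,1)$, $K=3$ and $Z(r)=-r^2/2$, so that $s(C)=|C|a(C)^2/2$. The segmentation into singletons has decreasing corner averages $3,\frac32,\frac43$ and score $5$. The corner with two entries is not a border, and a segmentation avoiding it scores at most $\frac{19}{4}$.

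To prove the proposition, we need a supply of borders. For a real number $\lambda$, define the *gain* of a set $C$ as
$$g_\lambda(C)=\sum_{c\in C}\bigl(D(c)-\lambda\bigr).$$
The gain is additive over disjoint sets, and equals $|C|(a(C)-\lambda)$ for non-empty $C$. Let $T_\lambda$ be a corner maximizing $g_\lambda$, chosen to have the largest size among the maximizers.

**Lemma 1.** *Each $T_\lambda$ is a border, and $T_\lambda\subseteq T_\mu$ whenever $\lambda\ge\mu$.*

*Proof.* Let $W$ be a corner. Shrinking $T_\lambda$ to $T_\lambda\cap W$ cannot raise the gain, and enlarging it to $T_\lambda\cup W\ne T_\lambda$ must lower the gain. Hence

$$
a(T_\lambda\setminus W)\ge\lambda\qquad\text{and}\qquad a(W\setminus T_\lambda)<\lambda, \tag{1}
$$

each inequality holding whenever its set is non-empty. Taking $W=X\subsetneq T_\lambda$ in the first and $W=Y\supsetneq T_\lambda$ in the second shows that $T_\lambda$ is a border. If $T_\lambda\setminus T_\mu$ is non-empty, then by (1) its average is at least $\lambda$ and less than $\mu$, so $\lambda<\mu$. ∎

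*Proof of Proposition 1.* Let $C_1,\dots,C_K$ be the segments of $\mathcal U$, and fix arbitrary parameters $r_1,\dots,r_K$. It suffices to find a $K$-segmentation $\mathcal V$ of borders with $s(\mathcal V)\ge\sum_i s(C_i\mid r_i)$. Indeed, the best of the finitely many such segmentations then satisfies this for all parameters, and so scores at least $s(\mathcal U)$.

Write $x_+=\max(x,0)$. The upper envelope of $K$ lines is convex and piecewise linear, with $m\le K-1$ breakpoints $\lambda_1>\dots>\lambda_m$. Thus

$$
\max_k\bigl(Z(r_k)+r_kx\bigr)=\alpha+\beta x+\sum_{j=1}^m w_j\,(x-\lambda_j)_+ ,
$$

where $\alpha+\beta x$ is the leftmost piece and $w_j>0$ is the jump of the slope at $\lambda_j$. Substituting $x=a(C)$ and multiplying by $|C|$ gives

$$
t(C):=\max_k s(C\mid r_k)=\sum_{c\in C}\bigl(\alpha+\beta D(c)\bigr)+\sum_{j=1}^m w_j\,g_{\lambda_j}(C)_+ , \tag{2}
$$

which also holds for $C=\emptyset$. Define

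$$\mathcal V=(\emptyset,\,T_{\lambda_1},\dots,T_{\lambda_m},\,A,\dots,A),$$

with $K-m$ copies of $A$. By Lemma 1, this is a $K$-segmentation consisting of borders. Let $E_1,\dots,E_K$ be its segments.

Fix $j$ and write $g=g_{\lambda_j}$. Since $\mathcal U$ is monotonic, its segments with average above $\lambda_j$ precede its other non-empty segments. Their union is therefore a corner $U_\ell$, possibly $U_0$. By the maximality of $T_{\lambda_j}$,

$$
\sum_{i=1}^K g(C_i)_+=g(U_\ell)\le g(T_{\lambda_j})=\sum_{i=1}^{j}g(E_i)\le\sum_{i=1}^K g(E_i)_+ . \tag{3}
$$

Now sum (2) over the segments of $\mathcal U$ and over those of $\mathcal V$. The first term on the right has the same total in both cases, and (3) compares the remaining terms. We obtain

$$
\sum_{i=1}^K s(C_i\mid r_i)\le\sum_{i=1}^K t(C_i)\le\sum_{i=1}^K t(E_i)\le s(\mathcal V). \qquad ∎
$$

## 4 Discovering Borders

The proof of the main result is complete. For the sake of completeness, we show that the same notation also yields the exact algorithm of Tatti (2014).

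Let $f$ be the *isotonic regression* of $D$, that is, the minimizer of $\sum_c (f(c)-D(c))^2$ among functions on $A$ that are non-increasing in both coordinates.

**Proposition 2.** *For every $\lambda$ we have $T_\lambda=\{c\mid f(c)\ge\lambda\}$. Moreover, every border is of this form.*

The proof is in Appendix A.

Consequently, the borders form a chain $\emptyset=B_0\subsetneq\dots\subsetneq B_L=A$ with $L\le MN$, which can be read off from $f$. The algorithm of Spouge et al. (2003) computes $f$ in $O((MN)^2)$ time.

By Proposition 1, and since segmentations of borders are monotonic, the optimal score in Problem 1 is $\mathit{opt}(K,L)$, where

$$
\mathit{opt}(1,i)=s(B_i),\qquad \mathit{opt}(k,i)=\max_{0\le j\le i}\bigl[\mathit{opt}(k-1,j)+s(B_i\setminus B_j)\bigr].
$$

This is the dynamic program of Bellman (1961), and it takes $O(L^2K)$ steps. Splitting a segment never lowers the score, since both parts may keep the same parameter. So if $K\le L$, we can insert unused borders and make all $K$ segments non-empty.

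## 5 Related Work

The closest work is the original proof (Tatti, 2014, Appendix A). It develops minimal and maximal corners, uses the mean and variance of the model to order the optimal parameters, and combines an $\epsilon$-argument with a termination argument. None of these steps appears above. In particular, we never order or optimize the parameters, so a Bernoulli segment with average $0$ or $1$ is not a special case.

For sequences and squared error, the result is due to Haiminen et al. (2008); see also Hardwick and Stout (2014) and Gao et al. (2020). Related statements for nested subgraphs were proved with exchange arguments by Tatti and Gionis (2013) and Tatti (2019).

The individual ingredients of our proof are known. Lemma 1 is the usual nesting of parametric maximizers (see Gallo et al., 1989). Tatti (2019), building on Goldberg (1984), describes locally-dense subgraphs as such maximizers, and the second claim of Proposition 2 is the counterpart of that description for corners.

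Testing a convex inequality on hinges goes back to Hardy et al. (1929). Jordan et al. (2019) use the corresponding mixture representation of Ehm et al. (2016) to solve isotonic regression on partial orders one threshold at a time, with no bound on the number of levels. The first claim of Proposition 2 is a standard fact of that theory. Freezing $K$ parameters and letting each part choose the best one is the idea behind the algorithm of Lloyd (1982). It is also closely related to the theorem of Burshtein et al. (1992) on partitions without order constraints.

Our contribution is to combine these ideas by expanding the envelope of the $K$ frozen lines into hinges, rather than the score itself. This leaves at most $K-1$ thresholds, which is exactly the number of cuts available. We are not aware of an earlier proof of Proposition 1 along these lines.

## 6 Conclusion

We proved that borders suffice for monotonic segmentation using one lemma on additive functions, the identity (2) and the inequality (3). The proof uses neither the geometry of the grid nor any analytic property of the model. Hence Proposition 1 holds unchanged when corners are replaced by the lower sets of any finite partial order.

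## A Proof of Proposition 2

*Proof.* Let $U=\{c\mid f(c)\ge\lambda\}$, which is a corner, and let $W$ be any corner. The values of $f$ on $U$ are strictly larger than those outside $U$. Hence, for small $\epsilon>0$, the function $f-\epsilon\mathbf 1_U$ is non-increasing in both coordinates, and so is $f+\epsilon(\mathbf 1_W-\mathbf 1_U)$. By the optimality of $f$, the derivative of the squared error at $\epsilon=0$ is non-negative, that is,

$$\sum_{c\in W}\bigl(D(c)-f(c)\bigr)\le\sum_{c\in U}\bigl(D(c)-f(c)\bigr).$$

By the definition of $U$, we also have

$$\sum_{c\in W}\bigl(f(c)-\lambda\bigr)\le\sum_{c\in U}\bigl(f(c)-\lambda\bigr),$$

with strict inequality unless $W\subseteq U$. Adding the two shows that $U$ maximizes $g_\lambda$ and contains every maximizer. Thus $U=T_\lambda$.

For the second claim, let $U$ be a border. By definition, we can choose $\lambda$ such that $a(U\setminus X)\ge\lambda$ for all corners $X\subsetneq U$, and $a(Y\setminus U)<\lambda$ for all corners $Y\supsetneq U$. If $U\setminus T_\lambda$ were non-empty, then $X=U\cap T_\lambda$ would give $a(U\setminus T_\lambda)\ge\lambda$, contradicting (1). If $T_\lambda\setminus U$ were non-empty, then $Y=U\cup T_\lambda$ would give $a(T_\lambda\setminus U)<\lambda$, again contradicting (1). Hence $U=T_\lambda$. ∎
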